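# Bergman kernels of general monomial polyhedra: formula, transcendence and zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarti, Cinzori, Gaidhane, Gregory and Wright computed the Bergman kernel of a bounded domain in $\mathbb C^n$ defined by exactly $n$ monomial inequalities. We extend their formula to any number of inequalities. We show that the kernel is algebraic only in the case they treated, even if real exponents and arbitrary constants are allowed. This proves a conjecture of Chakrabarti, Konkel, Mainkar and Miller. We also determine when the kernel is D-finite. Finally, we solve the Lu Qi-Keng problem for monomial polyhedra in every dimension: the kernel is zero-free exactly when the defining matrix is square and unimodular.

## 1. Introduction

Let $B$ be an $N\times n$ integer matrix with rows $b_1,\dots,b_N$, and put
$$\mathscr U_B=\{z\in\mathbb C^n:\ z^{b_j}\text{ is defined and }|z^{b_j}|<1\text{ for }1\le j\le N\}.$$
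We assume that $\mathscr U_B$ is nonempty and bounded. Without changing the Bergman kernel, we also assume that each $b_j$ is primitive and that no inequality defining the cone
$$C=\{x\in\mathbb R^n:\langle b_j,x\rangle>0,\ 1\le j\le N\}$$
is redundant. Then $N\ge n$, and for $n\ge3$ the number $N$ can be arbitrarily large.

We write $K(z,w)$ for the Bergman kernel, $t=(z_1\bar w_1,\dots,z_n\bar w_n)$, $\mathbf 1=(1,\dots,1)$, $x_+=\max(x,0)$ and $\mathbb N=\{0,1,\dots\}$.

### 1.1. Previous results

**Formulas.** For $N=n$ the kernel is rational [3]. It was computed for $n=2$ in [2], and for all $n$ in the main theorem of [4]. If $\Delta=\det B>0$ and $a_1,\dots,a_n$ are the columns of $\operatorname{adj}B$, that formula can be written
$$K=\frac{1}{\pi^n\Delta^{n-1}}\cdot\frac{\sum_{\mu\in\mathbb Z^n}t^{\mu-\mathbf 1}\prod_{j}\big(\Delta-|\langle\mu,a_j\rangle-\Delta|\big)_+}{\prod_{j}(1-t^{b_j})^2}.\tag{1}$$
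The theorem also bounds the exponents in the numerator and shows that the fraction is in lowest terms. Its proof uses a monomial covering by a product of discs and punctured discs, which requires $N=n$. A more efficient form of (1) for Hartogs triangles is given in [8].

**Transcendence.** The paper [5] studies the elementary Reinhardt domains
$$\mathscr H(\gamma)=\{z\in\mathbb D^n:|z^\gamma|<1\}.$$
Here $\gamma\in\mathbb Z^n$ has $s$ positive and $n-s$ negative entries, with $1\le s\le n-1$. The kernel is rational if $s=1$. The authors conjecture that it is transcendental whenever $s\ge2$. They prove that it is not rational for $\gamma=(1,\dots,1,-1)$ with $n\ge 3$.

**Zeros.** After work of Edholm [7], Edholm–McNeal [9] and Edholm–Mathew [8], Deng–Fu [6] (for rational $p$) and Fu [11] (for real $p>0$) proved that the kernel of $\{|z_1|^p<|z_2|<1\}$ is zero-free if and only if $1/p$ is an integer. I know of no such classification in higher dimensions.

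### 1.2. New results

Choose nonzero integer vectors $v_1,\dots,v_r$, one on each extreme ray of $\overline C$. Triangulate $\overline C$ using only these rays, and let $\mathcal T$ be the collection of index sets of the $n$-dimensional cones. Put
$$L(m)=\prod_{i=1}^r\langle m,v_i\rangle,\qquad A(m)=\sum_{\sigma\in\mathcal T}|\det(v_i)_{i\in\sigma}|\prod_{i\notin\sigma}\langle m,v_i\rangle .$$
The polynomial $A$ is Warren's *adjoint* of the cone [16]. It is homogeneous of degree $r-n$. Also put
$$S=\{m\in\mathbb Z^n:\langle m,v_i\rangle>0\text{ for all }i\},\qquad d_j=1+\#\{i:\langle b_j,v_i\rangle>0\},$$
and let $\vartheta=(t_1\partial_{t_1},\dots,t_n\partial_{t_n})$.

**Theorem A (formula).** *The polynomials $A$ and $L$ are coprime, and the kernel of $\mathscr U_B$ is $K=\pi^{-n}t^{-\mathbf 1}k(t)$, where*
$$k(t)=\sum_{m\in S}\frac{L(m)}{A(m)}\,t^m.$$
*This is the unique series supported in $S$ that satisfies*
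$$A(\vartheta)\,k=\frac{\sum_{\mu\in\mathbb Z^n}c_B(\mu)\,t^\mu}{\prod_{j=1}^N(1-t^{b_j})^{d_j}},\tag{2}$$
*where*
$$c_B(\mu)=\sum_{p_1=0}^{d_1}\cdots\sum_{p_N=0}^{d_N}\ \prod_{j=1}^N(-1)^{p_j}\binom{d_j}{p_j}\ \prod_{i=1}^r\Big\langle\mu-\sum_jp_jb_j,\ v_i\Big\rangle_+ .$$
*The coefficient $c_B(\mu)$ vanishes outside the bounded set $\sum_j[0,d_j]\,b_j$. The fraction in (2) is in lowest terms.*

For $N=n$, take $v_j=a_j$, so that $\langle b_i,v_j\rangle=\Delta\delta_{ij}$. Then $A=\Delta^{n-1}$ is constant and $d_j=2$. The sum $c_B(\mu)$ factors into the terms
$$x_+-2(x-\Delta)_++(x-2\Delta)_+=(\Delta-|x-\Delta|)_+,\qquad x=\langle\mu,a_j\rangle.$$
Thus (2) reduces to (1).

The next theorem shows that (1) already accounts for all algebraic kernels in a much larger class. The *logarithmic image* of a Reinhardt domain $\Omega$ is
$$P=\{(-\log|z_1|^2,\dots,-\log|z_n|^2):z\in\Omega\cap(\mathbb C^*)^n\}.$$
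For $\mathscr U_B$ it is $C$. Finitely many inequalities $|z_1|^{\beta_1}\cdots|z_n|^{\beta_n}<c$, with real exponents and positive constants, give an open convex polyhedron $P$. Rescaling the coordinates translates $P$.

We call a polyhedron *rational* if its facet normals can be chosen in $\mathbb Z^n$; the constants may be any real numbers. A cone is *unimodular* if its closure is generated by a basis of $\mathbb Z^n$.

**Theorem B (algebraicity).** *Let $\Omega$ be a bounded Reinhardt domain whose logarithmic image $P$ is a convex polyhedron or a translate of a convex cone. The following are equivalent.*

1. *$K$ is a rational function of $(z,\bar w)$.*
2. *$K$ is an algebraic function of $(z,\bar w)$.*
3. *$P$ is a translate of a rational simplicial cone.*

*In particular, the kernel of $\mathscr U_B$ is transcendental whenever $N>n$.*

A holomorphic function is *D-finite* if its partial derivatives of all orders span a finite-dimensional space over $\mathbb C(t)$. This class contains algebraic functions, their logarithms and the classical hypergeometric functions. It is closed under sums, products and differentiation.

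**Theorem C (D-finiteness).** *The function $k$ of Theorem A is D-finite if and only if $A$ is a constant times a product of linear forms with integer coefficients.*

**Corollary D.** *For $\mathscr H(\gamma)$, the function $k$ is rational if $s=1$. It is transcendental and D-finite if $(n,s)=(3,2)$. In all other cases it is transcendental and not D-finite. In particular, the conjecture of [5] holds.*

**Theorem E (zeros).** *Let $\Omega$ be a bounded Reinhardt domain whose logarithmic image $P$ is a rational convex polyhedron or a translate of an arbitrary convex cone. Then $K$ has no zeros in $\Omega\times\Omega$ if and only if $P$ is a translate of a unimodular cone.*

*In particular, the kernel of $\mathscr U_B$ is zero-free if and only if $N=n$ and $|\det B|=1$.*

For example, let $p_1,\dots,p_n$ be positive reals. The kernel of $\{|z_1|^{p_1}<\dots<|z_n|^{p_n}<1\}$ is zero-free if and only if every ratio $p_{i+1}/p_i$ is an integer. Indeed, the ratios must be rational, and then $|\det B|$ is the product of their denominators. The case $n=2$ is the classification of [6, 11].

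Theorem E makes no claim about irrational polyhedra with more than one vertex.

## 2. Preliminaries

Let $P\subset\mathbb R^n$ be a nonempty open convex set containing no line. Put
$$\varphi_P(m)=\int_Pe^{-\langle m,x\rangle}dx\in(0,\infty].$$
This integral is finite exactly when $\langle m,y\rangle>0$ for every nonzero recession direction $y$ of $P$. Such $m$ form a nonempty open cone on which $\varphi_P$ is continuous. For such $m$, the function $\langle m,\cdot\rangle$ is bounded below on $P$.

With the convention $1/\infty=0$, define
$$k_P(t)=\sum_{m\in\mathbb Z^n}\frac{t^m}{\varphi_P(m)},\qquad F_P(\zeta)=k_P(e^{-\zeta}),\qquad e^{-\zeta}=(e^{-\zeta_1},\dots,e^{-\zeta_n}).$$

Let $\Omega$ be a Reinhardt domain with logarithmic image $P$. Deleting the coordinate hyperplanes does not change its Bergman space, and the square-integrable Laurent monomials form an orthogonal basis. Polar coordinates give $\|z^{m-\mathbf 1}\|^2=\pi^n\varphi_P(m)$. Hence
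$$K(z,w)=\pi^{-n}t^{-\mathbf 1}k_P(t).\tag{3}$$
The series $F_P$ converges normally on compact subsets of $P+i\mathbb R^n$. By convexity, the points $t$ arising from $z,w\in\Omega\cap(\mathbb C^*)^n$ are exactly the points $e^{-\zeta}$ with $\operatorname{Re}\zeta\in P$. Fixing a generic $w$ shows that if $K$ is algebraic, then so is $k_P$.

For $U\in GL_n(\mathbb Z)$ and $a\in\mathbb R^n$ we have
$$F_{UP+a}(U\zeta+a)=F_P(\zeta).$$
These *lattice changes of coordinates* preserve rationality, algebraicity and zero-freeness of $k_P$.

Facets are always taken relatively open. For a cone $C$ we write $C^*=\{m:\langle m,\cdot\rangle\ge0\text{ on }C\}$. In the setting of Theorem A, the $b_j$ span the extreme rays of $C^*$, and $S=\mathbb Z^n\cap\operatorname{int}C^*$. We write $G_j$ for the facet of $C$ in $b_j^\perp$. Finally, put
$$\kappa(u)=\frac{u}{(1-u)^2}.$$
This function equals $\sum_{j\ge1}ju^j$ for $|u|<1$. It is real and negative for $|u|=1$, $u\neq1$.

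## 3. Proof of Theorem A

The argument applies to every rational polyhedral open cone containing no line. When $\gamma$ has entries $\pm1$, the coefficients for $\mathscr H(\gamma)$ were found recursively in [5]. It was also observed there that applying their denominator as a differential operator gives a rational function.

**The coefficients.** The integral of $e^{-\langle m,x\rangle}$ over the cone indexed by $\sigma\in\mathcal T$ is
$$\frac{|\det(v_i)_{i\in\sigma}|}{\prod_{i\in\sigma}\langle m,v_i\rangle}$$
if all factors in the denominator are positive, and is infinite otherwise. Thus $\varphi_C=A/L$ on $\operatorname{int}C^*$, and $\varphi_C=\infty$ elsewhere. By (3), this gives the series for $k$.

Take $m$ in the relative interior of $C^*\cap v_i^\perp$. Then $\langle m,v_l\rangle>0$ for $l\ne i$. Every term of $A(m)$ is nonnegative, and the terms with $i\in\sigma$ are positive. So $\langle\cdot,v_i\rangle$ does not divide $A$. Hence $A$ and $L$ are coprime.

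**The equation.** We have
$$R(t):=A(\vartheta)k=\sum_{m\in S}L(m)t^m=\sum_{m\in\mathbb Z^n}t^m\prod_i\langle m,v_i\rangle_+ .$$
Multiplying the last series by $\prod_j(1-t^{b_j})^{d_j}$ gives $\sum c_B(\mu)t^\mu$. This proves (2). Uniqueness holds because $A>0$ on $S$.

**The support.** Triangulate $C^*$ using only its extreme rays. Its interior is then a disjoint union of relatively open simplicial cones. Consequently $S$ is a finite disjoint union of sets
$$\mu+\sum_{j\in J}\mathbb N\,b_j,\qquad \mu\in S\cap\sum_{j\in J}(0,1]\,b_j,\tag{4}$$
where the vectors $b_j$, $j\in J$, are linearly independent.

For $e\in\mathbb N^N$ and $\mu\in\sum_j[0,e_j]b_j$, call
$$T=t^\mu\prod_j(1-t^{b_j})^{-e_j}$$
a term of type $e$. By (4), $\sum_{m\in S}t^m$ is a finite sum of such terms with all $e_j\le1$. Moreover,
$$\langle\vartheta,v\rangle T=\langle\mu,v\rangle T+\sum_je_j\langle b_j,v\rangle\frac{t^{b_j}}{1-t^{b_j}}\,T.$$
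The right side is again a linear combination of such terms. In each of them $e_j$ has increased by at most one, and only if $\langle b_j,v\rangle\ne0$.

Therefore $R=L(\vartheta)\sum_{m\in S}t^m$ is a linear combination of terms with $e_j\le d_j$. Multiplying by $\prod_j(1-t^{b_j})^{d_j}$ gives a Laurent polynomial with exponents in $\sum_j[0,d_j]b_j$.

**Lowest terms.** Since $b_j$ is primitive, a lattice change turns $1-t^{b_j}$ into $1-t_1$. So $1-t^{b_j}$ is irreducible in the Laurent polynomial ring.

Fix $x\in G_j$, $y\in C$ and $m\in S$. We have $L(m+lb_j)\ge c\,l^{d_j-1}$ for $l\geq 1$, with $c>0$. Since all coefficients of $R$ are nonnegative, for small $\varepsilon>0$ we get
$$R(e^{-x-\varepsilon y})\ge c'\sum_{l\ge1}l^{d_j-1}e^{-l\varepsilon\langle b_j,y\rangle}\ge c''\varepsilon^{-d_j}.$$
Along this path the denominator in (2) is comparable to $\varepsilon^{d_j}$. So the numerator does not vanish at $e^{-x}$, and it is not divisible by $1-t^{b_j}$. ∎

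## 4. Passing to a facet

Let $P$ be a rational open polyhedron containing no line, with $n\ge2$. After a lattice change of coordinates, any given facet has the form $G\times\{0\}$, with $P\subset\{x_n>0\}$. Here $G\subset\mathbb R^{n-1}$ is again a rational open polyhedron containing no line. A prime on a vector will denote its first $n-1$ coordinates.

**Lemma 1.** *For every $m'\in\mathbb R^{n-1}$,*
$$\lim_{j\to+\infty}j\,\varphi_P(m',j)=\varphi_G(m').\tag{5}$$
*Moreover, $\varepsilon^2F_P(\zeta',\varepsilon)\to F_G(\zeta')$ as $\varepsilon\downarrow0$, locally uniformly on $G+i\mathbb R^{n-1}$.*

*Proof.* Let $G_0\Subset G$ be open and convex, and choose $\delta>0$ with $G_0\times(0,\delta)\subset P$. Then
$$\frac1{\varphi_P(m',j)}\le\frac{\beta_j}{\varphi_{G_0}(m')},\qquad \beta_j=\frac{j}{1-e^{-j\delta}},\quad\beta_0=\frac1\delta.\tag{6}$$
Letting $G_0$ exhaust $G$ gives $\liminf j\varphi_P(m',j)\ge\varphi_G(m')$.

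For the reverse inequality, assume $\varphi_G(m')<\infty$ and translate so that $0\in G$. For small $\eta>0$, the point $(0,-\eta)$ strictly satisfies all facet inequalities of $P$ except $x_n>0$. The segment joining it to $(x',h)\in P$ therefore meets $G\times\{0\}$. This means that $x'\in\lambda G$, where $\lambda=1+h/\eta$.

Since $\langle m',\cdot\rangle\ge-c$ on $G$ for some $c$,
$$\int_{\lambda G}e^{-\langle m',x'\rangle}dx'\le\lambda^{n-1}e^{c(\lambda-1)}\varphi_G(m')\le e^{c'h}\varphi_G(m').$$
Integrating against $e^{-jh}\,dh$ gives $\varphi_P(m',j)\le\varphi_G(m')/(j-c')$ for $j>c'$. This proves (5).

Now write
$$\varepsilon^2F_P(\zeta',\varepsilon)=\sum_{m'\in\mathbb Z^{n-1}}e^{-\langle m',\zeta'\rangle}q_\varepsilon(m'),\qquad q_\varepsilon(m')=\varepsilon^2\sum_{j\in\mathbb Z}\frac{e^{-j\varepsilon}}{\varphi_P(m',j)}.$$
For $\varepsilon\le\delta/2$, inequality (6) gives $q_\varepsilon(m')\le M/\varphi_{G_0}(m')$, with $M$ independent of $m'$ and $\varepsilon$. It also shows that the terms with $j\le0$ contribute $O(\varepsilon^2)$ for fixed $m'$.

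Since $\varepsilon^2\sum_{j\ge1}je^{-j\varepsilon}\to1$, equation (5) gives $q_\varepsilon(m')\to1/\varphi_G(m')$. Dominated convergence, with the series $F_{G_0}$ as majorant, finishes the proof. ∎

We will also use the following observation.

$(\ast)$ *Let $H$ be algebraic. Suppose that $c_\nu\to c$ and that $H(t',c_\nu)\to h(t')$ for $t'$ in an open set, with $h$ holomorphic. Then $h$ is algebraic.*

To see this, choose a polynomial equation $Q(t,H(t))=0$ with $Q$ not divisible by $t_n-c$, and pass to the limit.

**Lemma 2.** *Let $P$ be a rational open polyhedron containing no line, and suppose that $k_P$ is zero-free or algebraic. If $n\geq2$, then $k_G$ has the same property for every facet $G$. For every $n$, $P$ is a translate of a cone.*

*Proof.* Zero-freeness passes to $G$ by Lemma 1 and Hurwitz's theorem, since $F_G>0$ at real points. Algebraicity passes to $G$ by Lemma 1 and $(\ast)$, applied to $(1-t_n)^2k_P$.

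Suppose that $P$ is not a translate of a cone. Then it has at least two vertices, and hence a bounded edge. Passing repeatedly to facets, we find an interval $(0,\delta)$ for which $k_{(0,\delta)}$ is zero-free, respectively algebraic.

This function corresponds to an annulus. By Rosenthal's theorem [15], the Bergman kernel of every annulus with positive inner radius and finite outer radius has a zero. Also, expanding $\beta_j$ in geometric series gives
$$k_{(0,\delta)}(t)=\sum_{j\in\mathbb Z}\beta_jt^j=\frac1\delta+\sum_{l\in\mathbb Z}\kappa(e^{-l\delta}t).$$
This is meromorphic on $\mathbb C^*$ with infinitely many poles, so it is not algebraic. Both cases give a contradiction. ∎

## 5. Proof of Theorem B

Theorem A gives (3)⇒(1), and (1)⇒(2) is trivial. Assume that $k_P$ is algebraic.

**Step 1: $P$ is a rational polyhedron.** We first show that $F_P(x)\to\infty$ as $x\in P$ approaches any boundary point. Translate that point to $0$, and choose $\xi\ne0$ with $\langle\xi,\cdot\rangle>0$ on $P$.

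The function $\varphi_P$ is bounded on some ball of radius $\sqrt n$, and $\varphi_P(m+s\xi)\le\varphi_P(m)$ for $s\ge0$. So $\varphi_P$ is bounded on an infinite set of lattice points. Thus $\sum_m1/\varphi_P(m)=\infty$, and Fatou's lemma proves the claim.

Let $p(t)=\sum_{\alpha\in E}c_\alpha t^\alpha$, with all $c_\alpha\ne0$, be the leading coefficient of a polynomial equation for $k_P$. By the claim, $p(e^{-x})=0$ on $\partial P$. Let $H$ be the union of the rational hyperplanes $(\alpha-\beta)^\perp$, for distinct $\alpha,\beta\in E$. By linear independence of exponentials, the direction of every segment in $\partial P$ lies in $H$.

If $P$ is a polyhedron, each facet is therefore parallel to one of these hyperplanes. If $P$ is a cone with vertex $0$, then $\partial P\subset H$. In that case $\overline P$ is a finite union of closed chambers of this rational arrangement. Being convex, it is a rational polyhedral cone.

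**Step 2: $P$ is a simplicial cone.** By Lemma 2 we may assume that $P=C$ is a rational polyhedral cone. We may also assume $n\ge2$. Put $\psi=L/A$, and fix a facet $G_j$.

Choose a basis $w_1,\dots,w_n$ of $\mathbb Z^n$ with
$$w_1,\dots,w_{n-1}\in G_j,\qquad w_n\in C,\qquad\langle b_j,w_n\rangle=1.$$
To construct it, extend a primitive $w_1\in G_j$ to a basis of $\mathbb Z^n\cap b_j^\perp$ and adjoin $w_n$ with $\langle b_j,w_n\rangle=1$. Then add a large multiple of $w_1$ to the other vectors.

In these coordinates $b_j=(0,\dots,0,1)$, $S\subset\mathbb N^n$ and $(0,\infty)^n\subset C$. So $k_C$ is a power series converging on $\mathbb D^n$. Derivatives of algebraic functions are algebraic, and by $(\ast)$ so are their restrictions to coordinate subspaces. Hence, for each $m=(m',m_n)\in S$, the one-variable series
$$\sum_{l\ge m_n}\psi(m',l)\,u^l$$
is algebraic. Its coefficients are rational, so by linear algebra it is algebraic over $\mathbb Q(u)$. By Eisenstein's theorem [13, Part VIII], only finitely many primes divide the denominators of its coefficients.

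Write $\psi(m',l)=f(l)/g(l)$ with coprime $f,g\in\mathbb Z[l]$. There are $f_1,g_1\in\mathbb Z[l]$ and a nonzero integer $D$ with $ff_1+gg_1=D$. If $g$ were nonconstant, infinitely many primes would divide some value $g(l)$ with $l\ge m_n$ [13, Part VIII]. Each such prime not dividing $D$ would divide the denominator of a coefficient. So $g$ is constant.

Thus $l\mapsto\psi(m+lb_j)$ is a polynomial of degree at most $r$. The rational function $\partial_{b_j}^{\,r+1}\psi$ therefore vanishes on $S$. Since $S$ is Zariski dense, it vanishes identically.

This holds for every $j$, and the $b_j$ span $\mathbb R^n$. So $\psi$ is a polynomial. As $A$ and $L$ are coprime, $A$ is constant. Hence $r=n$, and $C$ is simplicial. ∎

## 6. Proofs of Theorem C and Corollary D

The necessity argument combines Lipshitz's dimension count [12] with a comparison of shifted denominators, in the spirit of Abramov and Petkovšek [1].

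**Necessity.** Suppose that $k$ is D-finite, and let $q$ be an irreducible factor of $A$ over $\mathbb C$. Like every factor of $A$, it is homogeneous. Choose $w$ with $q(w)\ne0$, and a basis $\ell_1,\dots,\ell_{n-1}$ of the linear forms vanishing at $w$. Let $a,a'\in\mathbb Z^n$ be any two independent vectors.

Let $f=(f_1,\dots,f_e)^T$, with $f_1=k$, be a basis of the $\mathbb C(t)$-span of the derivatives of $k$. Then $\vartheta_if=D^{-1}M_if$ for a polynomial $D$ and polynomial matrices $M_i$. By induction, each function
$$t^{ia+ja'}\,\ell_1(\vartheta)^{\beta_1}\cdots\ell_{n-1}(\vartheta)^{\beta_{n-1}}k,\qquad 0\le i,j\le h,\quad|\beta|\le h,$$
has the form $D^{-h}\sum_lg_lf_l$, where the $g_l$ are Laurent polynomials with exponents of size $O(h)$.

These functions lie in a complex vector space of dimension $O(h^n)$, and their number is of order $h^{n+1}$. For large $h$ we therefore obtain a relation
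$$\sum_{\alpha\in E}t^\alpha p_\alpha(\vartheta)k=0.$$
Here $E\subset\mathbb Za+\mathbb Za'$ is finite and nonempty, and each $p_\alpha$ is a nonzero polynomial in $\ell_1,\dots,\ell_{n-1}$.

Compare coefficients of $t^m$ on the Zariski dense set where all $m-\alpha$ lie in $S$. This gives an identity of rational functions:
$$\sum_{\alpha\in E}p_\alpha(m-\alpha)\frac{L(m-\alpha)}{A(m-\alpha)}=0.$$
Each $p_\alpha$ is constant along lines parallel to $w$, whereas $q$ has positive degree on every such line. So $q\nmid p_\alpha$. Also $q\nmid L$, by Theorem A.

Fix $\alpha\in E$. Its term has a pole along $q(m-\alpha)=0$, which must be shared by another term. Hence $q(m+y)$ divides $A(m)$ for some nonzero $y\in\mathbb Za+\mathbb Za'$. Then $q(m+y)$ is homogeneous in $m$, so it equals its top-degree part $q(m)$. It follows that $\partial_yq=0$.

Thus the subspace $\{y\in\mathbb Q^n:\partial_yq=0\}$ meets every rational plane nontrivially, so it has codimension at most one. Hence $q$ is a polynomial in a single integer linear form. Being homogeneous and irreducible, it is a multiple of that form.

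**Sufficiency.** Suppose that $A=c\prod_i\lambda_i$ with integer linear forms $\lambda_i$. Since $A>0$ on $\operatorname{int}C^*$, we may take each $\lambda_i$ positive there.

The part of $k$ indexed by a set (4) is $t^\mu f(y)$, where $y=(t^{b_j})_{j\in J}$ and $f$ is a power series. This $f$ is the coefficientwise (Hadamard) product of a rational series and of series
$$\sum_{p\in\mathbb N^J}\frac{y^p}{c_0+\sum_jc_jp_j}=\int_0^1\frac{u^{c_0-1}\,du}{\prod_{j\in J}(1-u^{c_j}y_j)},$$
where $c_0=\lambda_i(\mu)>0$ and $c_j=\lambda_i(b_j)\ge0$ are integers.

By partial fractions, this integral is locally an algebraic function plus a combination of logarithms of algebraic functions with algebraic coefficients. So it is D-finite. Hadamard products of D-finite power series are D-finite [12], so $f$ is D-finite. By the chain rule, substituting the algebraically independent monomials $t^{b_j}$ preserves D-finiteness. Summing over the finitely many sets (4) completes the proof. ∎

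**Proof of Corollary D.** A rational linear change of $x$ affects neither the number of extreme rays nor the splitting of $A$ into rational linear factors. So we may replace the cone of $\mathscr H(\gamma)$ by
$$C_{n,s}=\{x\in(0,\infty)^n:x_1+\dots+x_s>x_{s+1}+\dots+x_n\}.$$
In terms of the standard basis, its extreme rays are spanned by $e_i$ and $e_i+e_l$, for $i\le s<l$. Thus $r=s(n-s+1)$ and
$$\deg A=(s-1)(n-s).$$
By Theorem B, $k$ is rational for $s=1$ and transcendental for $s\ge2$. For $(n,s)=(3,2)$ the adjoint is linear, so $k$ is D-finite.

For $(n,s)=(4,3)$, integrating first in $x_4$ gives
$$\varphi(m)=\frac1{m_4}\Big(\frac1{m_1m_2m_3}-\frac1{(m_1+m_4)(m_2+m_4)(m_3+m_4)}\Big).$$
Therefore
$$A=m_1m_2+m_1m_3+m_2m_3+m_4(m_1+m_2+m_3)+m_4^2.$$
This quadratic form has rank at least $3$, so it does not split into linear factors. The same holds for $C_{4,2}$, because both cones are isomorphic over $\mathbb Z$ to $\{x\in(0,\infty)^5:x_1+x_2+x_3=x_4+x_5\}$.

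By (5), $\varphi_G$ is the leading coefficient of the rational function $\varphi_C$ in one variable. So if the adjoint of $C$ splits into linear forms, then so does the adjoint of every facet $G$. Each remaining $C_{n,s}$ has $C_{4,3}$ or $C_{4,2}$ as a face, obtained by setting coordinates equal to zero. Its adjoint therefore does not split, and Theorem C applies. ∎

## 7. Proof of Theorem E

The main step is to find a boundary point where the double poles belonging to two facets add rather than multiply. Such a sum has zeros nearby. We show that a point of this kind exists for every non-unimodular cone with unimodular facets.

### 7.1. Unimodular cones

Suppose that, after rescaling, $P=C$ is unimodular with primitive facet normals $b_1,\dots,b_n$. Then $k_C=\prod_j\kappa(t^{b_j})$, so
$$K(z,w)\prod_j(1-t^{b_j})^2=\pi^{-n}\,t^{\,b_1+\dots+b_n-\mathbf 1}.\tag{7}$$
Thus $K$ has no zeros off the coordinate hyperplanes.

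If $\Omega$ meets $\{z_l=0\}$, then $e_l\in\overline C$. Boundedness gives $\overline C\subset[0,\infty)^n$, so $e_l$ is one of the primitive ray generators. Hence exactly one of the numbers $\langle b_j,e_l\rangle$ is $1$, and the others are $0$. So $t_l$ does not occur on the right of (7), and it has nonnegative exponent in each $t^{b_j}$. By continuity, (7) holds on all of $\Omega\times\Omega$, and $K$ is zero-free.

For the converse, assume that $k_P$ is zero-free. By Lemma 2 we may assume in both cases of the theorem that $P=C$ is a cone. The case $n=1$ is trivial, so let $n\ge2$.

### 7.2. The cone is rational polyhedral

Let $S=\mathbb Z^n\cap\operatorname{int}C^*$, which is the support of $k_C$. We use the order map from the theory of amoebas [10].

For $x\in C$, let $\nu_l(x)$ be the winding number about $0$ of the loop
$$\theta\mapsto k_C(e^{-x_1},\dots,e^{-x_l+i\theta},\dots,e^{-x_n}),\qquad 0\le\theta\le2\pi.$$
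Since $k_C$ is zero-free, the vector $\nu(x)$ is a constant $m_0\in\mathbb Z^n$.

If $x\in C$ has rationally independent coordinates, then $\langle\cdot,x\rangle$ has a unique minimizer $m(x)$ on $S$. By dominated convergence,
$$\sum_{m\in S\setminus\{m(x)\}}\frac{e^{-s\langle m-m(x),x\rangle}}{\varphi_C(m)}\longrightarrow0\qquad(s\to\infty).$$
So for large $s$, the term $m(x)$ dominates the rest of the series on the torus over $sx$. Hence $m(x)=\nu(sx)=m_0$. Such $x$ are dense in $C$, and therefore
$$m_0\in S,\qquad\langle m,x\rangle\ge\langle m_0,x\rangle\quad\text{for all }m\in S,\ x\in\overline C.\tag{8}$$

The set $\Sigma=\{x\in\overline C:\langle m_0,x\rangle=1\}$ is compact. Let $\xi\in\partial C^*$ be a point with a unique supporting hyperplane, and write that hyperplane as $v^\perp$ with $v\in\Sigma$. We claim that $v\in\mathbb Z^n$.

Suppose that some $m\in\mathbb Z^n$ satisfies $0<\langle m,v\rangle<1$. On $\Sigma$, the function $\langle\xi,\cdot\rangle$ is nonnegative and vanishes only at $v$. Hence there is $c>0$ such that $\langle m+s\xi,\cdot\rangle\ge c$ on $\Sigma$ for all large $s$.

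By Dirichlet's approximation theorem, there are arbitrarily large $s$ for which $s\xi$ is as close as we wish to a lattice point $\mu$. Then $m+\mu\in S$ and $\langle m+\mu,v\rangle<1$, contradicting (8).

So the group $\langle\mathbb Z^n,v\rangle$ contains $1$ and avoids $(0,1)$. It equals $\mathbb Z$, which proves the claim.

A closed convex set with nonempty interior is the intersection of its supporting half-spaces at the boundary points where the supporting hyperplane is unique [14, Theorem 18.8]. Since $\Sigma\cap\mathbb Z^n$ is finite, $C^*$ is rational polyhedral. So is $C$.

### 7.3. A summation lemma

**Lemma 3.** *Fix $g\in C_c^\infty(\mathbb R^{n-1})$ and $\delta>0$. Suppose that $u\in\mathbb C^n$ and $\eta>0$ satisfy:*

- *$|u_i|\le2$ and $|1-u_i|\ge\delta$ for $i<n$;*
- *$|u_n|\le e^{-\eta}$;*
- *$|u^m|\le e^{-\eta m_n}$ whenever $m\in\mathbb Z_{>0}^n$ and $g(m'/m_n)\ne0$.*

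*Then, with an implied constant depending only on $g$, $\delta$ and $n$,*
$$\sum_{m\in\mathbb Z_{>0}^n}m_1\cdots m_n\,g(m'/m_n)\,u^m=g(0)\prod_{i=1}^n\kappa(u_i)+O(1/\eta).$$

*Proof.* Fix $j=m_n\ge1$. For $m'\in\mathbb Z^{n-1}$ put
$$a(m')=g(m'/j)\prod_{i<n}(m_i)_+,\qquad T_j=\sum_{m'}a(m')\,u^{(m',j)}.$$
Let $\nabla_i$ be the backward difference in $m_i$. Then
$$T_j\prod_{i<n}(1-u_i)^3=\sum_{m'\in\mathbb N^{n-1}}\tilde a(m')\,u^{(m',j)},\qquad\tilde a=\nabla_1^3\cdots\nabla_{n-1}^3a.$$
If $\tilde a(m')\ne0$, then $a(m'-p)\ne0$ for some $p\in\{0,1,2,3\}^{n-1}$. Hence $|m'|=O(j)$ and $|u^{(m',j)}|\le8^{n-1}e^{-\eta j}$.

Group the $m'$ according to the set $I=\{i<n:m_i\ge3\}$.

Suppose that $I\ne\emptyset$. Expand the differences in the variables outside $I$, which are bounded. In the variables in $I$, the positive parts can be dropped. So $\tilde a(m')$ is a linear combination, with boundedly many bounded coefficients, of values of
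$$\Big(\prod_{i\in I}\nabla_i^3\Big)\big[j^{|I|}g_I(m'/j)\big],\qquad g_I(x)=g(x)\prod_{i\in I}x_i.$$
All derivatives of $g_I$ are bounded, so these values are $O(j^{-2|I|})$. There are $O(j^{|I|})$ relevant $m'$. Their total contribution is therefore $O(e^{-\eta j}/j)$.

If $I=\emptyset$, then $m'\in\{0,1,2\}^{n-1}$. Replacing $g$ by the constant $g(0)$ in these finitely many terms costs $O(e^{-\eta j}/j)$. After this replacement their sum is $g(0)u_n^j\prod_{i<n}(u_i-u_i^2)$.

Dividing by $\prod_{i<n}(1-u_i)^3$ gives
$$T_j=g(0)\,u_n^j\prod_{i<n}\kappa(u_i)+O(e^{-\eta j}/j).$$
Multiply by $j$ and sum over $j\ge1$. ∎

### 7.4. A boundary limit

Suppose that $C$ is rational polyhedral and that each facet $G_j$ is unimodular in the lattice $\mathbb Z^n\cap b_j^\perp$. Take the ray generators $v_i$ primitive, and denote those in $\overline{G_j}$ by $w_{j,1},\dots,w_{j,n-1}$. As in Section 5, choose $w_{j,n}\in C\cap\mathbb Z^n$ with $\langle b_j,w_{j,n}\rangle=1$.

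These $n$ vectors form a basis of $\mathbb Z^n$. Let $f_{j,1},\dots,f_{j,n}$ be the dual basis, so that $f_{j,n}=b_j$.

**Lemma 4.** *Let $\omega$ be a point of the unit torus with $\omega^{f_{j,i}}\ne1$ for all $j$ and all $i<n$. Then, locally uniformly for $\zeta\in C+i\mathbb R^n$,*
$$\lim_{\varepsilon\downarrow0}\varepsilon^2k_C(\omega e^{-\varepsilon\zeta})=\sum_{j:\ \omega^{b_j}=1}\frac{\alpha_j}{\langle b_j,\zeta\rangle^2},$$
*where the $\alpha_j$ are nonzero real numbers of sign $(-1)^{n-1}$. The product $\omega e^{-\varepsilon\zeta}$ is taken coordinatewise.*

*Proof.* Consider the open cones
$$W_j=\{m\in\mathbb R^n:\ A(m)>0,\ \ \langle m,w_{j,n}\rangle>0,\ \ \langle m,v_i\rangle>0\text{ for all }v_i\notin\overline{G_j}\}.$$

They cover $C^*\setminus\{0\}$. Indeed, for $m$ in this set, the proper face $\overline C\cap m^\perp$ lies in some $\overline{G_j}$, and the last two conditions hold for this $j$. Since $\overline{G_j}$ is simplicial, it is a face of some cone of $\mathcal T$. The corresponding term of $A(m)$ is positive and the others are nonnegative, so $A(m)>0$.

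Also $b_l\notin W_j$ for $l\ne j$, because $\overline{G_l}$ has a generator outside $\overline{G_j}$.

Choose smooth functions $\chi_j$ on the unit sphere, compactly supported in $W_j$, whose sum is $1$ on the part of the sphere in $C^*$. Extend them homogeneously with degree $0$. Then $\chi_j(b_j)=1$. Define
$$h_j(m)=\frac{\chi_j(m)}{A(m)}\prod_{v_i\notin\overline{G_j}}\langle m,v_i\rangle$$
on $W_j$, and extend it by zero. This function is smooth away from $0$ and homogeneous of degree $1$, and $h_j(b_j)>0$.

Fix $j$ and use the coordinates $m_i=\langle m,w_{j,i}\rangle$. The function $g_j(x)=h_j(x,1)$ lies in $C_c^\infty(\mathbb R^{n-1})$, and $g_j(0)=h_j(b_j)>0$. A lattice point of $W_j$ lies in $S$ exactly when all its coordinates $m_i$ are positive. So, with $u_i=t^{f_{j,i}}$,
$$\sum_{m\in S}\chi_j(m)\frac{L(m)}{A(m)}t^m=\sum_{m\in\mathbb Z_{>0}^n}m_1\cdots m_n\,g_j(m'/m_n)\,u^m.$$

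Let $t=\omega e^{-\varepsilon\zeta}$, with $\zeta$ in a compact subset of $C+i\mathbb R^n$. There is $c>0$ with $\operatorname{Re}\zeta-cw_{j,n}\in C$ on this set. Hence $|t^m|\le e^{-c\varepsilon m_n}$ for all lattice points $m\in C^*$, including $b_j$. Moreover, $u_i\to\omega^{f_{j,i}}\ne1$ uniformly for $i<n$.

So Lemma 3 applies for small $\varepsilon$, with $\eta=c\varepsilon$. Summing over $j$ gives
$$k_C(t)=\sum_{j=1}^Ng_j(0)\,\kappa(t^{b_j})\prod_{i<n}\kappa(t^{f_{j,i}})+O(1/\varepsilon).$$
Finally, $\varepsilon^2\kappa(t^{b_j})$ tends to $\langle b_j,\zeta\rangle^{-2}$ if $\omega^{b_j}=1$, and to $0$ otherwise. The lemma follows with $\alpha_j=g_j(0)\prod_{i<n}\kappa(\omega^{f_{j,i}})$. ∎

### 7.5. The cone is unimodular

We prove by induction on $n$ that a rational polyhedral cone $C$ with zero-free $k_C$ is unimodular. The case $n=1$ is trivial. For $n\ge2$, Lemma 2 and the induction hypothesis show that all facets are unimodular, so Section 7.4 applies.

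Take any two facets, label them $G_1$ and $G_2$, and put $\Lambda=\mathbb Zb_1+\mathbb Zb_2$.

**Claim.** *Some $f_{1,i}$ or $f_{2,i}$ with $i<n$ belongs to $\Lambda$.*

Suppose not. Three distinct extreme rays of $C^*$ cannot lie in a plane, so $b_j\notin\mathbb Rb_1+\mathbb Rb_2$ for $j\ge3$. For such $j$, replacing $w_{j,n}$ by $w_{j,n}+p\sum_{i<n}w_{j,i}$ replaces each $f_{j,i}$ with $i<n$ by $f_{j,i}-pb_j$. Taking $p\in\mathbb N$ large, we arrange that $f_{j,i}\notin\Lambda$ for all $j$ and all $i<n$.

Since $b_1$ is primitive, $\mathbb Z^n/\Lambda\cong\mathbb Z^{n-2}\times\mathbb Z/d\mathbb Z$ for some $d\ge1$. This group embeds in the unit circle. So there is a point $\omega$ of the unit torus such that $\omega^m=1$ exactly when $m\in\Lambda$.

By Lemma 4, the zero-free functions $\varepsilon^2k_C(\omega e^{-\varepsilon\zeta})$ converge locally uniformly on $C+i\mathbb R^n$ to
$$\Phi(\zeta)=\frac{\alpha_1}{\langle b_1,\zeta\rangle^2}+\frac{\alpha_2}{\langle b_2,\zeta\rangle^2},\qquad\alpha_1/\alpha_2>0.$$

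On $C$, the ratio $\langle b_1,x\rangle/\langle b_2,x\rangle$ tends to $0$ at $G_1$ and to $\infty$ at $G_2$. Choose $x\in C$ where it equals $\sqrt{\alpha_1/\alpha_2}$. Then choose $y\in\mathbb R^n$ with
$$\langle b_1,y\rangle=\langle b_1,x\rangle,\qquad\langle b_2,y\rangle=-\langle b_2,x\rangle.$$
Since $(1\pm i)^2=\pm2i$, we get $\Phi(x+iy)=0$. But $\Phi(x)\ne0$. This contradicts Hurwitz's theorem and proves the claim.

After possibly exchanging the labels, we have $f_{1,i}=pb_1+qb_2$ for some $i<n$ and integers $p,q$. Pairing with $w_{1,l}$ gives $q\langle b_2,w_{1,l}\rangle=\delta_{il}$ for $l<n$. The pairings are nonnegative integers, so
$$\langle b_2,w_{1,l}\rangle=\delta_{il}\qquad(l<n).\tag{9}$$
In particular, $\overline{G_1}$ and $\overline{G_2}$ share $n-2$ generators.

The two facets were arbitrary, so the closures of any two facets meet in a face of codimension $2$. A simplicial facet has only $n-1$ such faces, and each belongs to exactly one other facet. Hence $N\le n$, and $C$ is simplicial.

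The generators of $\overline C$ are therefore those of $\overline{G_2}$ together with $w_{1,i}$. The former are a basis of $\mathbb Z^n\cap b_2^\perp$, and $\langle b_2,w_{1,i}\rangle=1$ by (9). So together they form a basis of $\mathbb Z^n$, and $C$ is unimodular. This completes the proof of Theorem E. ∎
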